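\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem*{unlabeleddefinition}{Definition}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Neron}{\mathrm{N}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\ud}{\underline{d}}
\newcommand{\udeg}{\operatorname{\underline{deg}}}

\begin{document}

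\title[The Abel map to the N\'eron model]{The Abel map to the N\'eron model is a closed immersion unless there is a bridge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14H40; Secondary: 11G20, 14K30, 14L15.}
\keywords{N\'eron model, Abel map, regular model, non-reduced curve}

\begin{abstract}
We determine when the Abel map from the smooth locus of a regular model of a curve to the N\'eron model of its Jacobian is an immersion, and when it is a closed immersion. Edixhoven did this for nodal special fibers. Here the special fiber is arbitrary, and the residue field is perfect of any characteristic. We also give a criterion for the Abel maps of higher degree to be proper.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A curve of positive genus embeds in its Jacobian, and this paper describes what becomes of the embedding at a place of bad reduction. Let $R$ be a strictly henselian discrete valuation ring with uniformizer $\pi$, fraction field $K$, and algebraically closed residue field $k$. Let $X$ be a regular, proper, flat $R$-scheme whose generic fiber $X_K$ is a smooth, geometrically connected curve of genus $g\ge 1$. We assume that $X_K$ has a divisor $\xi$ of degree $1$. Then $x\mapsto [x-\xi]$ is a closed immersion of $X_K$ into its Jacobian, and it extends to a morphism
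\[
\alpha\colon X^{\sm}\to \Neron
\]
from the smooth locus of $X$ to the N\'eron model of the Jacobian.

When $X$ is minimal, $X^{\sm}$ is the N\'eron model of the curve, by a theorem of Liu and Tong (\cite{LT}). In that case $\alpha$ is the canonical integral model of the Abel--Jacobi embedding. If it is an immersion, then congruences between rational points of the curve can be read off in the Jacobian. If it is a closed immersion, then moreover $X^{\sm}$ is just the closure of $X_K$ in $\Neron$.

Neither property always holds. For a nodal special fiber, Edixhoven proved that $\alpha$ is a closed immersion exactly when no node disconnects the fiber (\cite[Cor.~9.8]{Edix}). The general problem cannot be reduced to this case by semi-stable reduction, since neither $X^{\sm}$ nor $\Neron$ commutes with ramified base change.

\subsection{Main Result}
Write $F=\sum m_\Gamma\Gamma$ for the special fiber. A \emph{decomposition} is an expression $F=A+B$ with $A$ and $B$ effective and non-zero. The two parts may share components. Their \emph{overlap} is the divisor $W=\min(A,B)$.

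\begin{unlabeleddefinition}
A \textbf{bridge} is a decomposition $F=A+B$ such that $A\cdot B=1$ and the line bundle $\calO_X(B)$ is trivial on the overlap $W$.
\end{unlabeleddefinition}

The definition is symmetric in $A$ and $B$ because $\calO_X(F)$ is trivial. A bridge with $W=0$ is a disconnecting node.

\begin{theoremalpha}\label{Thm:A}
The following are equivalent:
\begin{enumerate}
\item $\alpha$ is a closed immersion;
\item $\alpha$ is proper;
\item every point of $X(K(\sqrt\pi))$ whose image in the Jacobian lies in $\Neron(R[\sqrt\pi])$ belongs to $X^{\sm}(R[\sqrt\pi])$;
\item $F$ has no bridge.
\end{enumerate}
\end{theoremalpha}

Thus one quadratic extension detects every failure, however wildly ramified the curve is. In contrast with the nodal case, the answer is not combinatorial. Example~\ref{Example} gives two models with the same reduced fiber and the same multiplicities, such that $\alpha$ is a closed immersion for one and is not injective for the other.

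Call a component $T$ of $F$ a \textbf{separating line} if $m_T=1$, $T\cong\mathbb{P}^1$, and
\[
h^0(\calO_{F-T})=T\cdot(F-T).
\]
For nodal $F$ the last condition says that every node on $T$ is disconnecting.

\begin{theoremalpha}\label{Thm:B}
The map $\alpha$ is constant on $T\cap X^{\sm}$ for every separating line $T$. On the complement $V\subset X^{\sm}$ of the separating lines it is an immersion, and $\alpha^{-1}(\alpha(V))=V$. In particular, $\alpha$ is an immersion if and only if $F$ has no separating line.
\end{theoremalpha}

The method also applies to the degree $d$ Abel map $\alpha_d\colon \Div^d\to\Neron$, $D\mapsto[D-d\xi]$, on the scheme of relative effective Cartier divisors of degree $d\ge 1$. A multi-degree is a vector of integers $\ud=(d_\Gamma)$. It has total degree $\sum m_\Gamma d_\Gamma$, and it is \emph{effective} if every $d_\Gamma\ge0$. Two multi-degrees are \emph{equivalent} if their difference is $(Z\cdot\Gamma)_\Gamma$ for a divisor $Z$ supported on $F$. Consider the condition
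\begin{equation}\tag{$\mathrm{I}_d$}
\text{distinct effective multi-degrees of total degree $d$ are inequivalent.}
\end{equation}
It holds if $A\cdot B>d$ for every decomposition, and the converse is true when $F$ is reduced (Lemma~\ref{Lemma:Numerical}). Set $\lfloor F/2\rfloor=\sum\lfloor m_\Gamma/2\rfloor\,\Gamma$.

\begin{theoremalpha}\label{Thm:C}
If $(\mathrm{I}_d)$ holds, then $\alpha_d$ is proper, and its fiber through a divisor $E$ on $F$ is the whole projective space of lines in $H^0(F,\calO_F(E))$. Conversely, if $\alpha_d$ is proper and $H^1(\calO_{\lfloor F/2\rfloor})=0$, then $(\mathrm{I}_d)$ holds.
\end{theoremalpha}

\subsection{Past Results}
The closest earlier work is \cite[Sect.~9]{Edix}, which treats nodal models and attributes some of its results also to Coleman. Dupuy and Rabinoff gave an analytic treatment for models of compact type (\cite{DR}). For a single geometrically reduced curve, Rosengarten studied when the Abel map into the generalized Jacobian extends beyond the smooth locus and when it has closed image (\cite{Ros}). Separating lines play the same role as in Theorem~\ref{Thm:B} for Abel maps of reduced curves into compactified Jacobians (\cite{CE}, \cite{CCE}). In higher degree, Caporaso related the naturality of Abel maps of nodal curves to the edge connectivity of the dual graph (\cite{Cap}).

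All of these results concern reduced fibers. For general fibers, Lorenzini studied the image of a difference of two rational points in the component group of $\Neron$ (\cite{Lor}). Liu and Tong showed that, for minimal $X$, one recovers $X^{\sm}$ by taking the closure of $X_K$ in $\Neron$, resolving it minimally, and passing to the smooth locus (\cite[Sect.~4]{LT}). We know of no earlier criterion for $\alpha$ to be an immersion or a closed immersion when $F$ is non-reduced.

Our proof tests properness on a ramified extension $R'$ of $R$ without normalizing $X_{R'}$. By Raynaud's theorem, a divisor class extends to $\Neron(R')$ exactly when it extends to a line bundle on this possibly non-normal surface. Given an effective divisor with such a class, we divide its section by vertical divisors for as long as possible, as in the theory of limit linear series. Either the result defines a relative divisor, or its reduction vanishes on a subcurve $B$. In degree $1$, an argument of Ramanujam (\cite{Ram}) shows that $B$ is one side of a bridge. Conversely, given a bridge, we choose local equations $b$ for $B$ that are compatible along the overlap and show that the functions $b-\sqrt\pi$ patch to a Cartier divisor. Its generic fiber is a point violating condition (3).

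\subsection{Questions}
For $d\ge2$ and $H^1(\calO_{\lfloor F/2\rfloor})\ne0$ we do not obtain an exact criterion. Theorem~\ref{Thm:C} gives a sufficient condition for properness and Proposition~\ref{Prop:Quadratic} a necessary one. Can the properness of $\alpha_d$ always be tested on $K(\sqrt\pi)$? We also do not know whether the closure of $X_K$ in $\Neron$ is always normal, or what replaces a bridge when the residue field is imperfect.

\subsection{Organization}
We work over a strictly henselian base throughout. For a family over a Dedekind scheme with perfect residue fields, the theorems can be applied at each strict henselization, since the formation of $\alpha_d$ commutes with that base change. We never assume that $X$ is minimal or that $F$ has normal crossings.

Section~\ref{Sec:Review} recalls Raynaud's theorem and records some lemmas on vertical divisors. Section~\ref{Sec:Main} proves the three theorems, and Section~\ref{Sec:Apps} gives consequences and an example.

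\section*{Conventions}

\begin{convention}
The symbols $R,K,k,\pi,X,F,\xi,\Neron$ keep the meanings given above. The letter $\Gamma$ denotes a component of $F$ with its reduced structure. A divisor on $X$ is vertical if it is supported on $F$, and horizontal if it involves no component of $F$.
\end{convention}

\begin{convention}
An extension of $R$ is a strictly henselian discrete valuation ring $R'$ dominating $R$. Its fraction field, residue field, and uniformizer are denoted by $K'$, $k'$, and $\varpi$. The schemes $X_{R'}$ and $\Gamma_{k'}$ are integral.
\end{convention}

\begin{convention}
Let $Z=\sum z_\Gamma\Gamma$ be an effective vertical divisor and $M$ a line bundle on $Z$ or $Z_{k'}$. We write $\udeg M=(\deg_\Gamma M)_\Gamma$ and $\deg_Z M=\sum z_\Gamma\deg_\Gamma M$. A section of $M$ is regular if its restriction to every reduced component of $Z$ is non-zero. We abbreviate $\udeg\calO_X(Z)$ to $\udeg Z$.
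\end{convention}

\section{Raynaud's Theorem and Vertical Divisors}\label{Sec:Review}

The scheme $X$ is projective over $R$, and the intersection form on vertical divisors is negative semi-definite with kernel $\mathbb{Q}F$ (\cite[Thms.~8.3.16, 9.1.23]{Liu}). The closure of $\xi$ has intersection number $1$ with $F$, so $\gcd(m_\Gamma)=1$. Hence every decomposition satisfies
\begin{equation}\label{Eqn:Zariski}
A\cdot B=-A^2=-B^2\ge1 .
\end{equation}

Since $R$ is henselian, an irreducible horizontal curve on $X$ meets $F$ in a single point. Taking curves transverse to $F_{\mathrm{red}}$ at general points, we see that every effective multi-degree is the multi-degree of an effective horizontal divisor.

The scheme $\Div^d$ is open in the projective scheme $\Hilb^d_{X/R}$ and has the same generic fiber. It is smooth over $R$, because the normal sheaf of a Cartier divisor on a curve has no $H^1$. We have $\Div^1=X^{\sm}$ and $\alpha_1=\alpha$.

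For a multi-degree $\ud$ of total degree $d$, let $\mathrm{P}^{\ud}\subset\Pic_{X/R}$ be the subfunctor of line bundles that have degree $d$ on all fibers and multi-degree $\ud$ on the fibers over the closed point. It is a translate of the identity component. Raynaud's theorem (\cite{Ray}; see \cite[Thms.~9.5/4, 9.6/1]{BLR}) therefore takes the following form.

\begin{fact}\label{Fact:Raynaud}
The rule $L\mapsto[L(-\deg(L)\,\xi)]$ extends to a homomorphism $\Pic_{X/R}\to\Neron$ that kills $\calO_X(Z)$ for every vertical $Z$. It identifies $\mathrm{P}^{\ud}$ with the open subscheme of $\Neron$ formed by the generic fiber and one component of the special fiber. As $\ud$ runs over the multi-degrees of a fixed total degree, these subschemes cover $\Neron$. Two of them coincide if and only if the multi-degrees are equivalent.
\end{fact}

The next two lemmas are versions of Ramanujam's lemma (\cite{Ram}).

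\begin{lemma}\label{Lemma:Vanishing}
Let $Z$ be an effective vertical divisor, $k'/k$ a field extension, and $s$ a non-zero section of a line bundle $M$ on $Z_{k'}$. Then $Z=Z_1+Z_2$ with $Z_1\ge0$ and $Z_2>0$ in such a way that $s$ is the image of a regular section of $M(-Z_1)|_{Z_2}$.
\end{lemma}

\begin{proof}
At the generic point of $\Gamma_{k'}$, the local ring of $Z_{k'}$ is artinian, and its maximal ideal is generated by a local equation $\gamma$ of $\Gamma$. Let the coefficient of $\Gamma$ in $Z_1$ be the largest $n\le z_\Gamma$ for which $s\in\gamma^nM$ at this point. Effective vertical divisors are Cohen--Macaulay, so they have no embedded points, even over $k'$. Thus $s$ vanishes on $Z_1$, and $Z_1\ne Z$. The exact sequence
\[
0\to M(-Z_1)|_{Z_2}\to M\to M|_{Z_1}\to0
\]
lifts $s$ to the left-hand term, and the lift is regular by the maximality of the coefficients.
\end{proof}

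\begin{lemma}\label{Lemma:Trivial}
Suppose that $Z=F$, or that $0<Z<F$ and $Z^2=-1$. If a line bundle $M$ on $Z_{k'}$ has degree $0$ on every component, then a non-zero section of $M$ vanishes nowhere.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{Lemma:Vanishing} and suppose $Z_1\ne0$. The regular section gives $-Z_1\cdot Z_2\ge0$. On the other hand, $2Z_1\cdot Z_2=Z^2-Z_1^2-Z_2^2\ge1$ by \eqref{Eqn:Zariski}. So $Z_1=0$ and the section is regular. A non-zero section of a degree $0$ line bundle on an integral curve has no zeros.
\end{proof}

In particular $H^0(F,\calO_F)=k$, so $X$ is cohomologically flat over $R$. It follows that for every extension $R'$ we have $\Pic_{X/R}(R')=\Pic(X_{R'})$, and that $\Pic(X_{K'})$ injects into $\Pic_{X/R}(K')$ (\cite[Prop.~8.1/4]{BLR}).

We call a degree $d$ divisor $D$ on $X_{K'}$ \textbf{N\'eron-integral} if $[D-d\xi]\in\Neron(R')$. By Fact~\ref{Fact:Raynaud}, this holds if and only if $\calO(D)$ extends to a line bundle on $X_{R'}$.

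\begin{lemma}\label{Lemma:Vertical}
Let $R'$ be an extension of $R$. A Cartier divisor $C$ on $X_{R'}$ with zero generic fiber has the form $Z_{R'}+n\operatorname{div}(\varpi)$, with $Z$ a vertical divisor on $X$ and $n\in\mathbb{Z}$.
\end{lemma}

\begin{proof}
Because $\Neron$ is separated, $\calO(C)$ maps to $0\in\Neron(R')$. By Fact~\ref{Fact:Raynaud}, there is a $Z$ such that $\calO(C-Z_{R'})$ has multi-degree $\underline{0}$. This bundle is trivial, since $\mathrm{P}^{\underline 0}\to\Neron$ is a monomorphism. So $C-Z_{R'}$ is the divisor of a rational function. That function has no zeros or poles on $X_{K'}$, and so lies in $K'$.
\end{proof}

\begin{lemma}\label{Lemma:Numerical}
Condition $(\mathrm{I}_d)$ fails if and only if there are a decomposition $F=A+B$ and a multi-degree $\ud$ of total degree $d$ such that $\ud$ and $\ud-\udeg B$ are both effective. Such a decomposition has $A\cdot B\le d$. If $F$ is reduced, then such a $\ud$ exists for every decomposition with $A\cdot B\le d$.
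\end{lemma}

\begin{proof}
We have $\udeg B\ne0$ by \eqref{Eqn:Zariski}, which gives one implication. For the other, let $\ud$ and $\ud-\udeg Z$ be distinct and effective. After adding a multiple of $F$, we may assume $Z\ge0$ and $Z\not\ge F$. Then $B=\min(Z,F)$ and $A=F-B$ form a decomposition. If $\Gamma$ occurs in $A$, then it does not occur in $Z-B$, so $B\cdot\Gamma\le Z\cdot\Gamma\le d_\Gamma$. Otherwise $B\cdot\Gamma=-A\cdot\Gamma\le0$. Hence $\ud-\udeg B$ is effective.

Writing $A=\sum a_\Gamma\Gamma$, we get $A\cdot B\le\sum a_\Gamma d_\Gamma\le d$. Finally, let $F$ be reduced and $A\cdot B\le d$. Take $d_\Gamma=B\cdot\Gamma$ on $A$ and $d_\Gamma=0$ on $B$, and then add $d-A\cdot B$ to any one entry.
\end{proof}

\section{The Main Theorems}\label{Sec:Main}

The proofs rest on two propositions about N\'eron-integral divisors. The first describes how such a divisor can degenerate.

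\begin{proposition}\label{Prop:Limit}
Let $R'$ be an extension of $R$ and $D$ an effective, N\'eron-integral divisor on $X_{K'}$. Then $\calO(D)$ extends to a line bundle on $X_{R'}$ whose restriction $M$ to $F_{k'}$ has effective multi-degree and has the following property. If $D$ does not extend to a relative effective Cartier divisor on $X_{R'}$, then there is a decomposition $F=A+B$ such that
\begin{enumerate}
\item $M(-B)|_A$ has a regular section;
\item $M|_B$ has a non-zero section;
\item $\udeg M-\udeg B$ is effective.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a line bundle $L$ on $X_{R'}$ extending $\calO(D)$. After multiplication by a power of $\varpi$, the canonical section of $\calO(D)$ extends to a section $s$ of $L$. If $s$ is divisible by $\varpi$, replace it by $s/\varpi$. If $s$ vanishes on the Cartier divisor $\Gamma_{R'}$ for some component $\Gamma$, replace $L$ by $L(-\Gamma_{R'})$. Consider the lengths of $L/s\calO$ at the generic points of $F_{k'}$. They are finite, and each step lowers their sum. So after finitely many steps,
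\begin{equation}\label{Eqn:Primitive}
s|_{F_{k'}}\ne0\qquad\text{and}\qquad s|_{\Gamma_{R'}}\ne0\ \text{ for every }\Gamma .
\end{equation}

Let $M=L|_{F_{k'}}$. For $0<Z\le F$, the scheme $Z_{R'}=Z\otimes_k(R'/\pi R')$ is flat over $R'/\pi R'$. The powers of $\varpi$ therefore give a finite filtration of $L|_{Z_{R'}}$ whose graded pieces are all isomorphic to $M|_Z$. Since $s|_{Z_{R'}}\neq0$ by \eqref{Eqn:Primitive}, we obtain
\begin{equation}\label{Eqn:AllSubcurves}
H^0(Z_{k'},M)\ne0\qquad\text{for all }0<Z\le F .
\end{equation}
Taking $Z=\Gamma$ shows that $\udeg M$ is effective.

If $s|_{F_{k'}}$ is regular, then $s$ cuts out a relative effective Cartier divisor extending $D$. If not, Lemma~\ref{Lemma:Vanishing} gives a decomposition satisfying (1), and (2) is a case of \eqref{Eqn:AllSubcurves}. By (1), $\deg_\Gamma M(-B)\ge0$ when $\Gamma$ occurs in $A$. For the other components, $\deg_\Gamma M(-B)=\deg_\Gamma M+A\cdot\Gamma\ge0$. This proves (3).
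\end{proof}

The second proposition constructs divisors that do degenerate. The main case is that of a bridge, where $G=H=0$ and $d=1$.

\begin{proposition}\label{Prop:Quadratic}
Let $F=A+B$ be a decomposition with overlap $W$. Let $G$ and $H$ be effective horizontal divisors, possibly zero, such that $\calO_X(G-H-B)$ is trivial on $W$. Put
\[
d=A\cdot B+H\cdot A+G\cdot B,\qquad R'=R[\varpi]/(\varpi^2-\pi).
\]
Then $X_{K'}$ has an effective, N\'eron-integral divisor of degree $d$ that does not extend to a relative effective Cartier divisor on $X_{R'}$.
\end{proposition}

\begin{proof}
Write $A=W+A'$ and $B=W+B'$, so that $A'$ and $B'$ have no common component. Fix a trivialization of $\calO_X(G-H-B)$ on $W$.

\smallskip
\emph{Step 1: local equations.} Cover $X$ by finitely many open sets $U_i$ on which $W$, $B'$, $G$ have equations $w_i$, $b_i'$, $g_i$, and on which $\calO_X(G-H-B)$ has a generator $z_i$ restricting to the fixed trivialization on $W\cap U_i$. Thus $z_i$ is a rational function with divisor $H+B-G$ on $U_i$. The functions
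\[
b_i=w_ib_i',\qquad a_i=\pi/b_i,\qquad a_i'=a_i/w_i,\qquad h_i=z_ig_i/b_i
\]
are equations for $B$, $A$, $A'$, and $H$. Define
\[
s_i=h_ib_i-\varpi g_i=g_i(z_i-\varpi),\qquad \delta_i=h_i^2b_i'-g_i^2a_i' .
\]
Then $s_i$ is a non-zero regular function on $(U_i)_{R'}$, and
\begin{equation}\label{Eqn:Norm}
s_i\cdot(h_ib_i+\varpi g_i)=h_i^2b_i^2-a_ib_ig_i^2=w_ib_i\delta_i .
\end{equation}

\smallskip
\emph{Step 2: we may assume that $\delta_i$ is invertible on $U_i\cap U_j$ for all $j\ne i$.} Multiplying the trivialization and all the $z_i$ by a unit $c\in R$ changes $\delta_i$ into $c^2h_i^2b_i'-g_i^2a_i'$. On a component of $F$ meeting $U_i$, the two terms do not both vanish identically. Since $k$ is infinite, we can choose $c$ so that each $\delta_i$ has only finitely many zeros on $F\cap U_i$. After deleting finitely many closed points from the $U_j$, we may assume that each of these zeros lies in exactly one member of the cover.

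Let $C$ be the closure in $X$ of an irreducible component of $\{\delta_i=0\}\subset U_i$. It is horizontal, so it meets $F$ in one point. If that point lies in $U_i$, then it lies in no other $U_j$, and we delete $C$ from every other $U_j$. If not, we delete $C$ from $U_i$. In neither case does an open set lose a point of $F$. After doing this for all $i$ and $C$, the $U_i$ still cover $F$, and hence $X$ by properness. They now have the required property.

\smallskip
\emph{Step 3: the $s_i$ define a Cartier divisor.} Fix $i\ne j$ and drop the subscript $j$ from the local equations. On $U_i\cap U_j$ the generators $z_i$ and $z_j$ agree along $W$, so $z_i/z_j=1+wf$ for a regular function $f$. By \eqref{Eqn:Norm},
\begin{equation}\label{Eqn:Cocycle}
\frac{g_j}{g_i}\cdot\frac{s_i}{s_j}=\frac{z_i-\varpi}{z_j-\varpi}
=1+\frac{fwhb}{s_j}=1+\frac{fh\,(hb+\varpi g)}{\delta}.
\end{equation}
The last expression is regular on $(U_i\cap U_j)_{R'}$ by Step 2. So $s_i/s_j$ is regular, and by symmetry it is a unit. The $s_i$ therefore define an effective Cartier divisor $\mathcal{D}$ on $X_{R'}$. Its generic fiber $D$ is effective and N\'eron-integral.

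\smallskip
\emph{Step 4: the degree.} Modulo $\varpi$, the right side of \eqref{Eqn:Cocycle} is $1+fh^2b/\delta$. This is congruent to $1$ modulo $b$. Since $h^2b=w\delta+g^2a$, it is congruent to $1+wf=z_i/z_j$ modulo $a$. Comparing transition functions gives
\[
\calO(\mathcal{D})|_B\cong\calO_B(G),\qquad \calO(\mathcal{D})|_A\cong\calO_A(H+B).
\]
Hence $\deg D=\deg_A\calO(\mathcal{D})+\deg_B\calO(\mathcal{D})=d$.

\smallskip
\emph{Step 5: $D$ does not extend.} Suppose that $D$ is the generic fiber of a relative effective Cartier divisor $\mathcal{D}'$. By Lemma~\ref{Lemma:Vertical},
\[
\mathcal{D}=\mathcal{D}'+Z_{R'}+n\operatorname{div}(\varpi),
\]
and we can take $n\in\{0,1\}$ because $\varpi^2=\pi$. Let $\Lambda$ be the local ring of $X$ at the generic point of a component $\Gamma$, let $\gamma$ be a uniformizer of $\Lambda$, and let $e$ be the coefficient of $\Gamma$ in $Z$. The corresponding local ring of $X_{R'}$ is $\Lambda\oplus\Lambda\varpi$, and $\mathcal{D}'$ does not pass through this point. In a chart containing the point, we therefore have
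\[
hb-\varpi g=\gamma^e\varpi^n(u_0+u_1\varpi)\qquad\text{with }g,h,u_0\in\Lambda^\times,\ u_1\in\Lambda .
\]
If $n=0$, then $hb=\gamma^eu_0$ and $-g=\gamma^eu_1$, so $b$ divides the unit $g$. This is false when $\Gamma$ occurs in $B$. If $n=1$, then $-g=\gamma^eu_0$ and $hb=\gamma^e\pi u_1$, so $e=0$ and $\pi$ divides $b$. This is false when $\Gamma$ occurs in $A$. As $n$ does not depend on $\Gamma$, we have a contradiction.
\end{proof}

The link with properness is the usual valuative argument.

\begin{lemma}\label{Lemma:Valuative}
The map $\alpha_d$ is proper if and only if, for every extension $R'$, every effective N\'eron-integral divisor of degree $d$ on $X_{K'}$ extends to a relative effective Cartier divisor on $X_{R'}$.
\end{lemma}

\begin{proof}
The condition is necessary by the valuative criterion. For sufficiency, let $\Sigma$ be the closure of the graph of $\alpha_d$ in $\Hilb^d_{X/R}\times_R\Neron$. It is proper over $\Neron$, its generic fiber is dense, and its intersection with $\Div^d\times_R\Neron$ is the graph. If $\alpha_d$ is not proper, then $\Sigma$ has a point $y$ outside the graph, necessarily in the special fiber. Choose an extension $R'$ and a morphism $\Spec R'\to\Sigma$ over $R$ that takes the closed point to $y$. The generic point gives an effective N\'eron-integral divisor whose flat limit is not Cartier.
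\end{proof}

One more lemma is needed for Theorem~\ref{Thm:B}. For a component $T$ of multiplicity $1$, write $T^\circ=T\cap X^{\sm}$.

\begin{lemma}\label{Lemma:Lines}
Let $p\in T^\circ(k)$. If $T$ is not a separating line, then $h^0(\calO_F(p))=1$. If $T$ is a separating line, then $\calO_F(p)\cong\calO_F(q)$ for all $q\in T^\circ(k)$.
\end{lemma}

\begin{proof}
Put $C=F-T$. Since $T$ and $C$ have no common component, $T\cap C$ has length $T\cdot C$, and $\calO_F$ is the fiber product of $\calO_T$ and $\calO_C$ over $\calO_{T\cap C}$. The restriction map
\[
\rho\colon H^0(\calO_C)\to H^0(\calO_{T\cap C})
\]
is injective, because an element of its kernel extends by zero to $F$ and $H^0(\calO_F)=k$. So $T$ is a separating line if and only if $T\cong\mathbb{P}^1$ and $\rho$ is onto.

Suppose $h^0(\calO_F(p))\ge2$. Then some function $t$ on $F$ is regular away from $p$ and has a simple pole at $p$. It maps $T$ to $\mathbb{P}^1$ with degree $1$, hence isomorphically. In particular $t$ generates the $k$-algebra $H^0(\calO_{T\cap C})$. As $t$ is regular on $C$, the map $\rho$ is onto, and $T$ is a separating line.

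Now let $T$ be a separating line and $t$ a rational function on $T$ with divisor $q-p$. It is a unit on $T\cap C$. Since $\rho$ is an isomorphism of rings, $t$ extends to a unit on $C$. Thus $q-p$ is principal on $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:B}]
The first assertion follows from Lemma~\ref{Lemma:Lines}. Let $T$ be a component of multiplicity $1$ that is not a separating line. Let $\ud$ be the multi-degree of a point of $T^\circ$, and consider the open subscheme $U_T=X_K\cup T^\circ$ of $X^{\sm}$. It represents the relative effective Cartier divisors with class in $\mathrm{P}^{\ud}$.

Since $T^\circ\neq\emptyset$, the scheme $X$ has a section, and so there is a Poincar\'e bundle on $X\times_R\mathrm{P}^{\ud}$. Its sections are corepresented by a coherent sheaf $\mathcal{Q}$ on $\mathrm{P}^{\ud}$ (\cite[7.7.6]{EGA}). The scheme $\mathbb{P}(\mathcal{Q})$ parameterizes line bundles together with a section, taken up to scalars, that is non-zero on each fiber. It contains $U_T$ as the open subscheme where the section is regular. Over the open subset of $\mathrm{P}^{\ud}$ where $h^0\le1$, the sheaf $\mathcal{Q}$ is locally generated by one element, so $\mathbb{P}(\mathcal{Q})\to\mathrm{P}^{\ud}$ is a closed immersion there. This open subset contains the image of $X_K$ because $g\ge1$, and the image of $T^\circ$ by Lemma~\ref{Lemma:Lines}. By Fact~\ref{Fact:Raynaud}, $\alpha|_{U_T}$ is an immersion.

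Let $Y$ be the schematic closure of $X_K$ in $\Neron$. Then $\alpha$ factors through $Y$ and maps $U_T$ isomorphically onto an open subscheme $Y_T\subset Y$. The composite $\alpha^{-1}(Y_T)\to Y_T\cong U_T\subset X$ agrees with the inclusion on the generic fiber, and so it is the inclusion. Hence $\alpha^{-1}(Y_T)=U_T$. Since $V$ is the union of $X_K$ and the $U_T$, the map $V\to Y$ is an open immersion and $\alpha^{-1}(\alpha(V))=V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:A}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear. If $F$ has a bridge, then Proposition~\ref{Prop:Quadratic} with $G=H=0$ gives an effective divisor of degree $1$, that is, a point, which violates (3). So (3)$\Rightarrow$(4).

To prove (4)$\Rightarrow$(2), suppose that $\alpha$ is not proper. Lemma~\ref{Lemma:Valuative} and Proposition~\ref{Prop:Limit} give a line bundle $M$ of degree $1$ on $F_{k'}$ and a decomposition $F=A+B$. In the identity
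\[
1=\deg_AM(-B)+\deg_BM+A\cdot B,
\]
the first two terms on the right are sums of non-negative contributions from the components, and the third is positive. Hence $A\cdot B=1$, and both $M(-B)|_A$ and $M|_B$ have degree $0$ on every component. Both have non-zero sections, so both are trivial by Lemma~\ref{Lemma:Trivial}. Restricting them to the overlap shows that $\calO_X(B)$ is trivial on $W_{k'}$. Since $k$ is algebraically closed, it is trivial on $W$. The decomposition is thus a bridge.

Finally, assume (2). Suppose $T$ is a separating line. Then $T^\circ$ is closed in $X^{\sm}$ and is mapped to a point, so it is proper over $k$. But $T\neq F$ because $g\ge1$, so $T^\circ$ is a non-empty proper open subset of $\mathbb{P}^1$, which is a contradiction. By Theorem~\ref{Thm:B}, $\alpha$ is a proper immersion, and (1) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:C}]
If $\alpha_d$ is not proper, then Lemma~\ref{Lemma:Valuative} and Proposition~\ref{Prop:Limit} give effective multi-degrees $\udeg M$ and $\udeg M-\udeg B$. So $(\mathrm{I}_d)$ fails.

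Assume $(\mathrm{I}_d)$ and let $E\in\Div^d(k)$. By Fact~\ref{Fact:Raynaud}, every divisor in the fiber of $\alpha_d$ through $E$ has the same multi-degree as $E$. That fiber is therefore the scheme of regular sections of $\calO_F(E)$ up to scalars. Suppose that some non-zero section is not regular. Lemma~\ref{Lemma:Vanishing} then gives a decomposition with $\deg_\Gamma E\ge B\cdot\Gamma$ for every $\Gamma$ in $A$. The same inequality holds for the other components, where $B\cdot\Gamma\le0$. This contradicts $(\mathrm{I}_d)$, so the fiber is the whole projective space.

For the converse, suppose that $H^1(\calO_{\lfloor F/2\rfloor})=0$ and that $(\mathrm{I}_d)$ fails. Take $\ud$ and $F=A+B$ as in Lemma~\ref{Lemma:Numerical}. Choose effective horizontal divisors $G$ and $H$ of multi-degrees $\ud$ and $\ud-\udeg B$. The overlap satisfies $W\le\lfloor F/2\rfloor$, so $H^1(\calO_W)=0$ and $\Pic^0_{W/k}$ is trivial. The bundle $\calO_X(G-H-B)$ has degree $0$ on every component, so it is trivial on $W$ (\cite[Cor.~9.2/13]{BLR}). Moreover
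\[
A\cdot B+H\cdot A+G\cdot B=G\cdot A+G\cdot B=d.
\]
By Proposition~\ref{Prop:Quadratic} and Lemma~\ref{Lemma:Valuative}, $\alpha_d$ is not proper.
\end{proof}

\section{Applications}\label{Sec:Apps}

\subsection{Numerical Criteria}
Bridges can often be excluded by looking only at the configuration of the components.

\begin{corollary}\label{Cor:Criteria}
Each of the following conditions implies that $\alpha$ is a closed immersion:
\begin{enumerate}
\item distinct components of $F$ of multiplicity $1$ map to distinct components of $\Neron_k$;
\item no point on a component of multiplicity $1$ disconnects $F$.
\end{enumerate}
If $H^1(\calO_{\lfloor F/2\rfloor})=0$, then the first condition is also necessary.
\end{corollary}

\begin{proof}
Condition (1) is $(\mathrm{I}_1)$, so the claims about it follow from Theorems~\ref{Thm:A} and~\ref{Thm:C}. For (2), suppose that $F=A+B$ is a bridge. Then $B\cdot\Gamma=0$ for every $\Gamma$ in the overlap, so
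\[
1=A\cdot B=\sum_{\Gamma\not\subset B}m_\Gamma\,(B\cdot\Gamma).
\]
All the terms are non-negative. Hence the union of the components not in $B$ meets $B$ in exactly one point, and that point lies on a component of multiplicity $1$. It disconnects $F$.
\end{proof}

In particular, $\alpha$ is a closed immersion whenever $F$ has at most one component of multiplicity $1$. For reduced $F$ with arbitrary singularities, Theorem~\ref{Thm:C} and Lemma~\ref{Lemma:Numerical} show that $\alpha_d$ is proper exactly when $A\cdot B>d$ for every decomposition.

\subsection{Rational and Algebraic Points}
The next result compares congruences on the curve with the N\'eron filtration of the Jacobian.

\begin{corollary}
Let $P,Q\in X(R)$, and assume that $P$ does not meet a separating line. For every $n\ge1$, the class $[P-Q]$ lies in the kernel of $\Neron(R)\to\Neron(R/\pi^n)$ if and only if $P\equiv Q\pmod{\pi^n}$.
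\end{corollary}

\begin{proof}
Sections of a regular model lie in the smooth locus (\cite[Prop.~3.1/2]{BLR}), and $P$ lies in $V$. If $\alpha(P)\equiv\alpha(Q)\pmod{\pi^n}$, then $Q$ also lies in $V$ by Theorem~\ref{Thm:B}. Since $\alpha|_V$ is a monomorphism, $P\equiv Q\pmod{\pi^n}$. The other implication is clear.
\end{proof}

Even when $\alpha_d$ is not proper, ramified extensions do not lead to new components of $\Neron_k$.

\begin{corollary}
The closure of $\alpha_d(\Div^d_K)$ in $\Neron$ meets a component of $\Neron_k$ if and only if some effective divisor of degree $d$ on $X_K$ reduces to that component. In particular, if $X(K)=\emptyset$, then $X_K$ is closed in $\Neron$.
\end{corollary}

\begin{proof}
A point in the special fiber of the closure is the reduction of the class of an effective N\'eron-integral divisor over some extension $R'$. By Proposition~\ref{Prop:Limit}, it lies in $\mathrm{P}^{\ud}$ for an effective $\ud$. This $\ud$ is the multi-degree of an effective horizontal divisor on $X$. The converse is clear.
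\end{proof}

\subsection{Fibers with the Same Configuration}
We end by showing that the condition on the overlap cannot be replaced by a numerical one.

\begin{example}\label{Example}
Suppose that
\[
F=2E+2C+T_1+T_2,
\]
where $E$ is a smooth curve of positive genus, and $C$, $T_1$, $T_2$ are smooth rational curves. Assume that $C$ meets each of the other three components transversally at one point, and that there are no other intersections. Then $E^2=-1$ and $C^2=T_i^2=-2$, so $X$ is minimal. The line bundle $\eta=\calO_E(E+C)$ satisfies $\eta^{\otimes2}\cong\calO_E(F)\cong\calO_E$.

Put $A=E+C+T_1$ and $B=E+C+T_2$. Then $A\cdot B=1$, the overlap is $W=E+C$, and $B$ has degrees $0,0,1,-1$ on $E,C,T_1,T_2$. By the proof of Corollary~\ref{Cor:Criteria}, applied to both sides, one side of any bridge has this multi-degree. So $F=A+B$ is the only possible bridge. It is a bridge exactly when $\eta$ is trivial.

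If $\eta$ is non-trivial, then $\alpha$ is a closed immersion, although $T_1$ and $T_2$ map to the same component of $\Neron_k$. If $\eta$ is trivial, then the sequence
\[
0\to\calO_W(-B)\to\calO_{F-T_1}\to\calO_B\to0
\]
gives $h^0(\calO_{F-T_1})=2=T_1\cdot(F-T_1)$. So $T_1$, and likewise $T_2$, is a separating line, and $\alpha$ contracts every component of the special fiber of $X^{\sm}$.

Both cases occur over $\mathbb{C}[[t]]$. Given $\eta$ with $\eta^{\otimes2}\cong\calO_E$, let $\tilde E\to E$ be the associated \'etale double cover, which is disconnected when $\eta$ is trivial. Join the two points of one fiber by a copy of $\mathbb{P}^1$. Extend the involution to this line and mark its two fixed points. The involution acts on the smooth deformation space of the resulting stable pointed curve and exchanges the smoothing parameters of the two nodes. Hence there is a smoothing over $\mathbb{C}[[\sqrt t]]$, with regular total space, to which the involution extends compatibly with $\sqrt t\mapsto-\sqrt t$. The quotient has two ordinary double points. Its minimal resolution has special fiber $F$, with exceptional curves $T_1$ and $T_2$ and with the given $\eta$.
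\end{example}

\end{document}
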